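\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Knot surgery, volume entropy,\\ and symplectic $4$-manifolds without Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a minimal symplectic $4$-manifold of general type need not admit an Einstein metric. Examples exist for every rational slope $c_1^2/\chi_h$ in $(0,8]$. Infinitely many of them are nonpositively curved, symplectic with both orientations, and have the integral cohomology ring of a fixed product of two surfaces. No closed manifold homotopy equivalent to a finite cover of any of the examples is Einstein.
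\end{abstract}

\section{Introduction}

A Riemannian metric is Einstein if its Ricci tensor is a constant multiple of the metric. A closed oriented Einstein $4$-manifold satisfies the Hitchin--Thorpe inequality $2\chi\geq 3|\tau|$, where $\chi$ is the Euler characteristic and $\tau$ the signature. Further obstructions come from the fundamental group \cite{sam,kot} and from Seiberg--Witten theory \cite{lb1,lb2,IL}.

Much is known when the manifold is symplectic. LeBrun \cite{lb3} determined which symplectic $4$-manifolds have Einstein metrics of nonnegative scalar curvature. An Einstein metric of negative scalar curvature forces $c_1^2=2\chi+3\tau>0$, and sufficiently many blow-ups rule out Einstein metrics even in this range \cite{lb1,lb2}. On the other hand, a complex surface with ample canonical bundle is K\"ahler--Einstein by the theorem of Aubin and Yau. The symplectic counterparts of such surfaces are the minimal symplectic $4$-manifolds of \emph{general type}, whose canonical class satisfies $K^2>0$ and $K\cdot[\omega]>0$. This leads to:

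\begin{question}\label{ques}
Does every minimal symplectic $4$-manifold of general type admit an Einstein metric? Is this true at least for the aspherical ones?
\end{question}

The Seiberg--Witten examples just cited are blow-ups or other connected sums, so they do not address this question, and we know of no counterexample in the literature. We answer both parts in the negative. Write $\Sigma_g$ for the closed oriented surface of genus $g$.

\begin{thm}\label{th1}
Let $g,h\geq 17$ be congruent to $1$ modulo $16$. There are infinitely many closed $4$-manifolds $M$, with pairwise non-isomorphic fundamental groups, such that:
\begin{enumerate}
\item[(i)] $M$ has the integral cohomology ring of $\Sigma_g\times\Sigma_h$ and a metric of nonpositive sectional curvature;
\item[(ii)] with either orientation, $M$ is a minimal symplectic manifold of general type;
\item[(iii)] no closed smooth $4$-manifold homotopy equivalent to a finite cover of $M$ admits an Einstein metric.
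\end{enumerate}
\end{thm}

The signature need not vanish. Put $\chi_h=(\chi+\tau)/4$.

\begin{thm}\label{th2}
For all integers $k\geq1$ and $n\geq0$ there is a minimal symplectic $4$-manifold of general type with
$$c_1^2=2048k,\qquad \chi_h=256k+n,$$
which has property (iii). In particular, every rational number in $(0,8]$ is the slope $c_1^2/\chi_h$ of such a manifold.
\end{thm}

All of these manifolds satisfy the strict Hitchin--Thorpe inequality. The aspherical ones are moreover as close to Einstein as possible in the $L^2$ sense. Let $\mathcal R$ denote the curvature operator and $\mathring r$ the trace-free Ricci tensor.

\begin{thm}\label{th3}
The manifolds $M$ of Theorem \ref{th1} can be chosen so that
$$\inf_g\int_M|\mathring r_g|^2\,dV_g=0,\qquad \inf_g\int_M|\mathcal R_g|^2\,dV_g=8\pi^2\chi(M).$$
Neither infimum is attained.
\end{thm}

The examples are built by the following operation of Fintushel and Stern \cite{FS}.

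\begin{defn}
Let $J\subset S^3$ be a knot with exterior $E(J)$. Let $Y_J$ be the result of $0$-surgery on $J$, and let $m\subset Y_J$ be a meridian. A \emph{knot surgery} on a $4$-manifold along a torus $T$ with trivial normal bundle is a fiber sum with $S^1\times Y_J$ along $T$ and $S^1\times m$. It replaces $T\times D^2$ by $S^1\times E(J)$, matching $\partial D^2$ with the longitude of $J$.
\end{defn}

The proof rests on two pieces of earlier work. Martelli \cite{mar} found a link of Lagrangian tori in $\Sigma_2\times\Sigma_2$ whose complement is real hyperbolic. Di Cerbo \cite{dic}, extending an observation of Anderson \cite{and} on doubles of cusped hyperbolic manifolds, proved that extended graph $4$-manifolds have no Einstein metrics. Our main observation is that knot surgery on all the components of a lift of Martelli's link produces an extended graph manifold which is also symplectic.

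The obstruction used in Theorem \ref{th1} is therefore Di Cerbo's; what is new is that it is realized by minimal symplectic manifolds. The manifolds of Theorem \ref{th2} with $n>0$ are not graph manifolds, so we prove the obstruction in a form that passes to maps of nonzero degree. Our method needs a large fundamental group. It says nothing about simply connected manifolds, complex surfaces, or surface bundles over surfaces.

\section{Basic formulae and tools}

Let $(Z,g)$ be a closed oriented Riemannian $4$-manifold with scalar curvature $s$ and Weyl curvature $W=W^++W^-$. Then (see \cite{besse})
\begin{align}
(2\chi\pm3\tau)(Z)&=\frac1{4\pi^2}\int_Z\Big(\frac{s^2}{24}+2|W^\pm|^2-\frac{|\mathring r|^2}{2}\Big)dV,\label{gb}\\
\int_Z|\mathcal R|^2\,dV&=8\pi^2\chi(Z)+\int_Z|\mathring r|^2\,dV.\label{l2}
\end{align}
A complete hyperbolic $4$-manifold $N$ of finite volume has $\Vol(N)=\frac{4\pi^2}{3}\chi(N)$.

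The \emph{volume entropy} $\lambda(g)$ is the exponential growth rate of the volumes of balls in the universal cover. It vanishes if $Ric\geq0$.

\begin{thm}[Bishop; Ledrappier and Wang \cite{LW}]\label{LW}
If $(Z,g)$ is a closed $4$-manifold with $Ric\geq-3g$, then $\lambda(g)\leq3$. Equality holds only if $g$ has constant curvature $-1$.
\end{thm}

\begin{thm}[Martelli {\cite[Theorem 4]{mar}}]\label{martelli}
There are nine disjoint tori in $\Sigma_2\times\Sigma_2$, each a product of two essential simple closed curves, which are the core tori of a Dehn filling of a finite-volume hyperbolic $4$-manifold. That is, their exterior is a hyperbolic manifold truncated along horospherical $3$-tori.
\end{thm}

The curves in question cut $\Sigma_2$ into eight pentagons, and they become geodesics when the pentagons are made regular and right-angled.

We also use three standard facts of symplectic topology.
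\begin{itemize}
\item (Gompf \cite{gom}.) The fiber sum of two symplectic $4$-manifolds along symplectic tori of square zero and equal area is symplectic. This holds for any identification of the tubular neighborhoods which preserves the orientations of the tori and reverses the normal orientations. The form is unchanged away from the tori.
\item (Usher \cite{ush}.) Such a sum is minimal if neither summand is an $S^2$-bundle and neither contains a symplectic $(-1)$-sphere disjoint from its torus.
\item (Taubes \cite{tau}.) If $b_2^+>1$ and $K^2>0$, then $K\cdot[\omega]>0$.
\end{itemize}

\section{Estimate of the volume entropy}

The next estimate is a localized form of the theorem of Besson, Courtois and Gallot \cite{BCG}, and is proved by their barycenter method. See \cite{CS} for related estimates on higher graph manifolds.

\begin{thm}\label{entropy}
Let $(M,g_0)$ be a closed oriented $4$-manifold of nonpositive sectional curvature. Let $U\subset M$ be an open set whose $r$-neighborhood has constant curvature $-1$. If $(Z,g)$ is a closed oriented Riemannian $4$-manifold and $f:Z\to M$ has degree $d$, then
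$$\lambda(g)^4\,\Vol(Z,g)\geq 81\,|d|\,(\tanh r)^8\,\Vol(U,g_0).$$
\end{thm}

\begin{proof}
For $z$ in the universal cover $\tilde M$, put $\delta=\operatorname{dist}(z,\cdot)$ and $\rho_z=\log\cosh\delta$. This function is smooth, $|d\rho_z|<1$, and away from $z$
$$\Hess\rho_z=(1-\tanh^2\delta)\,d\delta\otimes d\delta+\tanh\delta\,\Hess\delta .$$
So $\Hess\rho_z$ is positive definite. It is uniformly bounded, because the curvature is bounded.

Put $\theta=\tanh^2r$. We claim that at every point $y$ lying over $U$,
\begin{equation}\label{hess}
\Hess\rho_z\geq\theta\,(g_0-d\rho_z\otimes d\rho_z).
\end{equation}
If $\delta(y)\leq r$, the computation takes place in constant curvature $-1$, where $\Hess\rho_z=g_0-d\rho_z\otimes d\rho_z$. Suppose $\delta(y)>r$. Along the final segment of length $r$ of the geodesic from $z$ to $y$, the principal curvatures $\kappa$ of the spheres about $z$ are nonnegative and satisfy $\kappa'=1-\kappa^2$. Hence they are at least $\tanh r$ at $y$. This proves (\ref{hess}) on the orthogonal complement of $\nabla\delta$. In the direction of $\nabla\delta$ it holds even with $\theta=1$.

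We may assume that $f$ is smooth. Let $\tilde f:\tilde Z\to\tilde M$ be a lift, and fix $c>\lambda(g)$. For $x\in\tilde Z$ let $\mu_x$ be the probability measure proportional to $e^{-c\operatorname{dist}(x,w)}dV(w)$. Since $\tilde f$ is Lipschitz, the function
$$y\longmapsto\int_{\tilde Z}\rho_{\tilde f(w)}(y)\,d\mu_x(w)$$
is finite. It is proper and strictly convex, so it has a unique minimum point $F(x)$, characterized by
\begin{equation}\label{bary}
\int_{\tilde Z}(d\rho_{\tilde f(w)})_{F(x)}\;e^{-c\operatorname{dist}(x,w)}\,dV(w)=0.
\end{equation}
For each $x$, the function $\operatorname{dist}(\cdot,w)$ is smooth near $x$ for almost every $w$. Dominated convergence and the implicit function theorem therefore show that $F$ is $C^1$. It is equivariant, so it descends to a map $F:Z\to M$, which is homotopic to $f$ along geodesics.

Consider the quadratic forms
$$A=\int\Hess\rho_{\tilde f(w)}\,d\mu_x,\qquad H=\int (d\rho_{\tilde f(w)})^2\,d\mu_x$$
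at $F(x)$, and $H'=\int(d_x\operatorname{dist}(x,w))^2\,d\mu_x$ at $x$. We have $\operatorname{tr}H<1$ and $\operatorname{tr}H'=1$. Differentiating (\ref{bary}) and applying the Cauchy--Schwarz inequality gives
$$|A(dF(v),u)|\leq c\,H(u,u)^{1/2}H'(v,v)^{1/2}.$$
It follows that
$$\det A\cdot|\operatorname{Jac}F|\leq c^4(\det H\det H')^{1/2}\leq\frac{c^4}{16}(\det H)^{1/2}.$$

If $F(x)$ lies over $U$, then $A\geq\theta(I-H)$ by (\ref{hess}). By \cite[Appendix B]{BCG}, a positive definite symmetric $4\times4$ matrix of trace one satisfies
$$\frac{(\det H)^{1/2}}{\det(I-H)}\leq\frac{16}{81}.$$
The left side increases with each eigenvalue, so the bound also holds for our $H$. Thus $|\operatorname{Jac}F|\leq\theta^{-4}(c/3)^4$ on $F^{-1}(U)$, and
$$|d|\,\Vol(U,g_0)\leq\int_{F^{-1}(U)}|\operatorname{Jac}F|\,dV\leq\theta^{-4}(c/3)^4\,\Vol(Z,g).$$
Now let $c$ decrease to $\lambda(g)$.
\end{proof}

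\section{Construction of the manifolds}\label{constr}

\begin{lem}\label{link}
For $g,h$ as in Theorem \ref{th1}, the product $X=\Sigma_g\times\Sigma_h$ contains disjoint tori $T_1,\dots,T_\ell$, each a product of two simple closed curves, with $[T_j]\neq0$ in $H_2(X;\mathbb R)$ and with exterior a truncated finite-volume hyperbolic manifold.
\end{lem}

\begin{proof}
Let $\Sigma_{17}\to\Sigma_2$ be the cover with group $H_1(\Sigma_2;\mathbb Z/2)$, and let $a\subset\Sigma_2$ be an essential simple closed curve. We claim that each component of the preimage of $a$ is nonzero in real homology. This is clear if $a$ is nonseparating. If $a$ separates, take a double cover which is nontrivial on both sides of $a$. The two lifts of $a$ to this cover are nonseparating, and $\Sigma_{17}$ covers it. The claim follows, and it persists in all further finite covers.

Both $\Sigma_g$ and $\Sigma_h$ cover $\Sigma_{17}$. Take the components of the preimage in $X$ of the link of Theorem \ref{martelli}. Their classes are nonzero by the K\"unneth formula.
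\end{proof}

Let $N$ be the hyperbolic manifold of Lemma \ref{link}. Its cusps are $T^3\times[0,\infty)$ with metrics $dt^2+e^{-2t}h_j$, where each $h_j$ is flat. We write $N_R$ for the result of truncating all cusps at $t=R$.

Fix a fibered hyperbolic knot $J$. Let $M=M(J)$ be obtained from $X$ by knot surgery with $J$ along every $T_j$. Thus
$$M=N_0\cup\bigsqcup_{j=1}^{\ell}\big(S^1\times E(J)\big).$$
Every diffeomorphism of $T^3$ is isotopic to a linear one, so we may assume that the gluing maps are linear. All the pieces other than $N_0$ have Euler characteristic zero, so
\begin{equation}\label{vol}
\Vol(N)=\frac{4\pi^2}{3}\chi(M).
\end{equation}

\begin{lem}\label{sympl}
The manifold $M$ is symplectic with either orientation. It has the integral cohomology ring of $X$.
\end{lem}

\begin{proof}
Let $\omega_1,\omega_2$ be area forms on the factors of $X$. The forms $\omega_1\pm\omega_2$ are symplectic and induce opposite orientations, and every $T_j$ is Lagrangian for both.

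We perturb them as in \cite[Lemma 1.6]{gom}. Since all $[T_j]$ are nonzero, some class in $H^2(X;\mathbb R)$ pairs nontrivially with each of them. The tori are disjoint, so this class has a representative $\eta$ which restricts to an area form on each $T_j$. For small $\epsilon>0$, the two forms $\omega_\pm=\omega_1\pm\omega_2+\epsilon\eta$ are symplectic and restrict to the same area form on $T_j$.

Since $J$ is fibered, there is a fibration $u:Y_J\to S^1$ having $m$ as a section. Choose a closed $2$-form $\sigma$ on $Y_J$ which is an area form on each fiber, and let $\vartheta$ be the coordinate on the first factor of $S^1\times Y_J$. The forms $d\vartheta\wedge du\pm\sigma$ are symplectic, induce opposite orientations, and restrict to the same area form on $S^1\times m$. We rescale them, separately for each $j$, so that the areas match.

Choose the gluing maps to preserve the orientations of the tori and to reverse the normal orientations determined by the two forms with the plus sign. Passing to the forms with the minus sign reverses the normal orientations on both sides. Hence the same gluing maps satisfy Gompf's hypothesis for both signs, which proves the first assertion.

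There is a map $E(J)\to S^1\times D^2$ which is a homology isomorphism and a diffeomorphism on the boundary, taking the longitude to $\partial D^2$. It gives a map $M\to X$, which is a homology isomorphism by the Mayer--Vietoris sequence.
\end{proof}

The next lemma uses Leeb's method \cite{leeb} of flattening cusps.

\begin{lem}\label{npc}
For every $R>0$, the manifold $M$ has a metric of nonpositive curvature for which $N_R$, with its hyperbolic metric, is a Riemannian submanifold with boundary.
\end{lem}

\begin{proof}
Consider a metric $dt^2+\sum_a f_a(t)^2dx_a^2$. Its curvature operator is diagonal, with entries $-f_a''/f_a$ and $-f_a'f_b'/(f_af_b)$. So its curvature is nonpositive whenever the $f_a$ are positive, convex and nonincreasing. Fix such a function $\psi$ with $\psi(t)=e^{-t}$ for $t\leq-1$ and $\psi(t)=1$ for $t\geq1$.

Using $\psi$ in the cusp of the hyperbolic knot complement, we get a nonpositively curved metric on $E(J)$ which is a flat product near the boundary. The same then holds for $S^1\times E(J)$.

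Let $h'$ be the flat metric that this induces on the cross-section of the $j$-th cusp of $N$. Choose linear coordinates in which $h_j=\sum dx_a^2$ and $h'=\sum c_a^2dx_a^2$ with $c_a>0$. For small $\epsilon>0$ put
$$f_a(t)=\epsilon c_a\,\psi\big(t+\log(\epsilon c_a)\big).$$
Then $f_a=e^{-t}$ for $t\leq R$, and $f_a=\epsilon c_a$ for all large $t$. Cut the cusp off where all $f_a$ are constant, and attach $S^1\times E(J)$ with its metric multiplied by $\epsilon^2$. Do this in every cusp.
\end{proof}

We can now state the obstruction. It is the equality case of the entropy form of the Hitchin--Thorpe inequality; compare \cite{sam,kot,dic}.

\begin{thm}\label{obstr}
Let $Z$ be a closed oriented Einstein $4$-manifold with a map of degree $d\neq0$ to $M$. Then
$$2\chi(Z)-3|\tau(Z)|\geq2|d|\,\chi(M).$$
If equality holds, then $Z$ is real hyperbolic.
\end{thm}

\begin{proof}
Let $g$ be the Einstein metric. Apply Theorem \ref{entropy} to the metric of Lemma \ref{npc}, with $r=R/2$ and with $U$ the interior of $N_{R/2}$. Letting $R\to\infty$ and using (\ref{vol}), we get
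$$\lambda(g)^4\,\Vol(Z,g)\geq81\,|d|\,\Vol(N)=108\pi^2|d|\,\chi(M).$$
In particular $\lambda(g)>0$. So the Einstein constant is negative, and we scale $g$ so that $Ric=-3g$ and $s=-12$. By (\ref{gb}),
$$2\chi(Z)-3|\tau(Z)|\geq\frac{3}{2\pi^2}\Vol(Z,g)\geq2|d|\,\chi(M)\Big(\frac{3}{\lambda(g)}\Big)^4.$$
Both assertions now follow from Theorem \ref{LW}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $M=M(J)$. Property (i) is contained in Lemmas \ref{sympl} and \ref{npc}.

By (i), $M$ is aspherical, so it contains no $(-1)$-sphere for either orientation. Also $\tau(M)=0$, $b_2^\pm(M)>1$, and $K^2=2\chi(M)>0$. Together with Lemma \ref{sympl} and Taubes' theorem, this gives (ii).

For (iii), let $Z$ be homotopy equivalent to a $d$-fold cover of $M$. Then $Z$ is orientable, has a map of degree $\pm d$ to $M$, and satisfies $\chi(Z)=d\chi(M)$ and $\tau(Z)=0$. If $Z$ were Einstein, it would be hyperbolic by Theorem \ref{obstr}. But the boundary $3$-tori of $N_0$ are $\pi_1$-injective on both sides, hence in $M$. So $\pi_1(Z)$ contains $\mathbb Z^3$, which is impossible for a closed hyperbolic manifold.

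It remains to produce infinitely many fundamental groups. We show that $\pi=\pi_1(M(J))$ determines the knot group $G=\pi_1(E(J))$.

The group $\pi$ acts on the Bass--Serre tree of the decomposition of $M$. Each edge joins a \emph{hyperbolic} vertex, with stabilizer $\pi_1(N)$, to a \emph{product} vertex, with stabilizer $\mathbb Z\times G$. Distinct cusp subgroups of $\pi_1(N)$ intersect trivially. So an element $z\neq1$ of $\pi$ fixes at most one edge at each hyperbolic vertex.

If $z$ fixes no vertex, its centralizer acts on the axis of $z$ by translations. This action is faithful by the previous paragraph, so the centralizer is cyclic. If $z$ fixes a vertex, then its fixed subtree either is a single hyperbolic vertex or contains exactly one product vertex. In both cases the centralizer of $z$ lies in a vertex stabilizer.

Nontrivial elements of $\pi_1(N)$ and of $G$ have abelian centralizers. Therefore the non-abelian centralizers of nontrivial elements of $\pi$ are exactly the stabilizers $\mathbb Z\times G$ of the product vertices. Dividing one of them by its center recovers $G$.

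Finally, $G$ determines the genus of the fibered knot $J$, since its commutator subgroup is free of rank twice the genus. There are fibered hyperbolic knots of every positive genus, for instance the two-bridge knots with Conway notation $2\,2\cdots2$ of even length. This completes the proof.

\section{Proof of Theorem \ref{th2}}

Take $g=16k+1$ and $h=17$, so that $\chi(M)=1024k$. The case $n=0$ is Theorem \ref{th1}, so assume $n\geq1$.

We first construct an auxiliary manifold. Let $a,a'\subset\Sigma_2$ be disjoint simple closed curves which are independent in homology. In $S^1\times S^1\times\Sigma_2$ consider the disjoint tori
$$T=S^1\times\{1\}\times a,\qquad T'=\{1\}\times S^1\times a'.$$
They are Lagrangian and homologically nontrivial, so both become symplectic after a perturbation as in Lemma \ref{sympl}. Let $Y$ be the symplectic sum with the elliptic surface $E(n)$ along $T'$ and a regular fiber. Then $\chi(Y)=12n$ and $\tau(Y)=-8n$, and $T$ is a symplectic torus of square zero in $Y$.

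The canonical class of $E(n)$ is a multiple of the fiber class. So a sphere disjoint from the fiber has even square, and Usher's theorem shows that $Y$ is minimal.

Choose a map $\alpha:\Sigma_2\to S^1$ of degree one on $a$ and constant near $a'$. The map $(p,q,x)\mapsto(p,\alpha(x))$ to $T^2$ is a homotopy equivalence on $T$ and is null-homotopic on a tubular neighborhood of $T'$. After a homotopy it is constant on that neighborhood. It therefore defines a map
$$\varphi:Y\to T^2$$
which restricts to a homotopy equivalence on $T$.

Let $T_0\subset X$ be a nearby parallel copy of $T_1$. It is symplectic for $\omega_+$, and it survives in $M$ as a symplectic torus of square zero if the knot surgeries are performed in small enough neighborhoods. Let $M_n$ be the symplectic sum of $M$ and a suitably rescaled $Y$ along $T_0$ and $T$. It is minimal by Usher's theorem. We have
$$\chi(M_n)=\chi(M)+12n,\qquad \tau(M_n)=-8n.$$
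Hence $c_1^2=2048k$ and $\chi_h=256k+n$. Since $b_2^+=2\chi_h-1+b_1>1$, the manifold $M_n$ is of general type.

We claim that there is a map $M_n\to M$ of degree one. Outside the tubular neighborhood $T_0\times D^2$ we take the identity. It remains to extend the gluing map $T\times S^1\to T_0\times S^1$ to a map $Y\setminus\nu T\to T_0\times D^2$. The $D^2$-component extends because $D^2$ is contractible. The $T_0$-component is the projection to $T$ followed by a diffeomorphism $T\to T_0$. It is homotopic to the restriction of $\varphi$ followed by a homotopy equivalence $T^2\to T_0$, so it extends too. This proves the claim.

Now let $Z$ be homotopy equivalent to a $d$-fold cover of $M_n$. Then $Z$ has a map of degree $\pm d$ to $M$, and
$$2\chi(Z)-3|\tau(Z)|=d\,\big(2\chi(M)+24n-24n\big)=2d\,\chi(M).$$
If $Z$ were Einstein, it would be hyperbolic by Theorem \ref{obstr}, and then $\tau(Z)=0$ by (\ref{gb}). But $|\tau(Z)|=8nd\neq0$. So $M_n$ has property (iii).

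Finally, given a rational number $q\in(0,8]$, choose $k$ so that $n=256k(8/q-1)$ is an integer. Then $c_1^2/\chi_h=q$.

\section{Proof of Theorem \ref{th3}}

We glue along deep cusps and shrink the circle factors. This is the device used by Sung \cite[Section 7]{sung} to estimate the Yamabe invariants of fiber sums of $\Sigma_g\times\Sigma_h$ with products of a circle and a $3$-manifold.

Let $g_J$ be the hyperbolic metric on $S^3\setminus J$, with cusp $dt^2+e^{-2t}h_J$. Let $E_R$ be the truncation of $S^3\setminus J$ at $t=R$. Give $N_R$ its hyperbolic metric, and give each copy of $S^1\times E_R$ the metric $e^{-2R}d\vartheta^2+g_J$.

Join the $j$-th boundary component of $N_R$ to the corresponding copy of $S^1\times E_R$ by a neck $T^3\times[0,1]$ with metric $dt^2+e^{-2R}k_t$. Here $k_t$ is a smooth path of translation-invariant metrics, independent of $R$, with
$$k_t=e^{-2t}h_j\ \text{ near }t=0,\qquad k_t=d\vartheta^2+e^{-2(1-t)}h_J\ \text{ near }t=1.$$
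This defines a smooth metric $g_R$ on $M$.

The local isometry types of the necks and of the product pieces do not depend on $R$, so their curvature is uniformly bounded. Their total volume is $O(e^{-R})$. On $N_R$ the metric is Einstein. Hence
$$\int_M|\mathring r_{g_R}|^2\,dV_{g_R}=O(e^{-R}).$$
With (\ref{l2}), this gives both infima. A metric attaining either one would be Einstein, which is excluded by Theorem \ref{th1}.

\section{Examples}

Take $g=h=17$ and let $J$ be the figure-eight knot. Then $M(J)$ is an aspherical symplectic $4$-manifold with $\chi=1024$ and $\tau=0$ which has no Einstein metric. Its integral cohomology ring is that of the K\"ahler--Einstein surface $\Sigma_{17}\times\Sigma_{17}$. If the unknot is used instead, the surgeries do nothing and the product itself is recovered.

The forms $\omega_\pm$ of Lemma \ref{sympl} also give a symplectic structure on the double of $N_0$. Indeed, this double is the fiber sum of $(X,\omega_+)$ and $(X,\omega_-)$ along all the tori $T_j$, glued by the identity. So some of the doubles of cusped hyperbolic manifolds, which have no Einstein metrics by \cite{and,dic}, are also counterexamples to Question \ref{ques}.

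\begin{thebibliography}{99}

\bibitem{and} M. Anderson, {\em A survey of Einstein metrics on $4$-manifolds}, Handbook of Geometric Analysis, No. 3, Int. Press (2010), 1--39.

\bibitem{besse} A. Besse, Einstein Manifolds, Springer-Verlag (1987).

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, {\em Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, GAFA {\bf 5} (1995), 731--799.

\bibitem{CS} C. Connell and P. Su\'arez-Serrato, {\em On higher graph manifolds}, Int. Math. Res. Not. (2019), 1281--1311.

\bibitem{dic} L. F. Di Cerbo, {\em Extended graph $4$-manifolds, and Einstein metrics}, Ann. Math. Qu\'ebec {\bf 48} (2024).

\bibitem{FS} R. Fintushel and R. Stern, {\em Knots, links, and $4$-manifolds}, Invent. Math. {\bf 134} (1998), 363--400.

\bibitem{gom} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

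\bibitem{IL} M. Ishida and C. LeBrun, {\em Spin manifolds, Einstein metrics, and differential topology}, Math. Res. Lett. {\bf 9} (2002), 229--240.

\bibitem{kot} D. Kotschick, {\em Entropies, volumes, and Einstein metrics}, Global Differential Geometry, Springer Proc. Math. {\bf 17} (2012), 39--54.

\bibitem{lb1} C. LeBrun, {\em Four-manifolds without Einstein metrics}, Math. Res. Lett. {\bf 3} (1996), 133--147.

\bibitem{lb2} C. LeBrun, {\em Ricci curvature, minimal volumes, and Seiberg--Witten theory}, Invent. Math. {\bf 145} (2001), 279--316.

\bibitem{lb3} C. LeBrun, {\em Einstein metrics, complex surfaces, and symplectic $4$-manifolds}, Math. Proc. Cambridge Philos. Soc. {\bf 147} (2009), 1--8.

\bibitem{LW} F. Ledrappier and X. Wang, {\em An integral formula for the volume entropy with applications to rigidity}, J. Diff. Geom. {\bf 85} (2010), 461--477.

\bibitem{leeb} B. Leeb, {\em $3$-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. {\bf 122} (1995), 277--289.

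\bibitem{mar} B. Martelli, {\em Five tori in $S^4$}, arXiv:2401.03460.

\bibitem{sam} A. Sambusetti, {\em An obstruction to the existence of Einstein metrics on $4$-manifolds}, Math. Ann. {\bf 311} (1998), 533--547.

\bibitem{sung} C. Sung, {\em Surgery, Yamabe invariant, and Seiberg--Witten theory}, arXiv:0710.2375.

\bibitem{tau} C. H. Taubes, {\em More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. {\bf 2} (1995), 9--13.

\bibitem{ush} M. Usher, {\em Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\end{thebibliography}
\end{document}
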